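\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\ve{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent {\bf Proof:} }
\newcommand{\fin}{$\Box$\vspace{3mm}}

\begin{document}

\title{SPDEs with $\alpha$-stable L\'evy noise: the $L^{\alpha}\log L$ condition and uniqueness on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the equation $Lu=\sigma(u)\dot Z$ on a possibly unbounded domain of $\bR^d$, where $\sigma$ is Lipschitz and $\dot Z$ is an $\alpha$-stable L\'evy noise with $\alpha\in(0,2)$. We prove that a mild solution exists, and is unique in a natural class, if the fundamental solution $G$ satisfies an $L^{\alpha}\log L$ condition and has a spatial moment of some positive order. The solution has moments of every order below $\alpha$, bounded uniformly in space. For the heat and fractional heat equations on $\bR^d$ we obtain uniqueness among {\em all} mild solutions, for every $\alpha$ for which the linear equation can be solved. For the heat equation, this answers a question left open by Chong. On a bounded domain and for kernels of convolution type, the $L^{\alpha}\log L$ condition is also necessary, so that solvability of the linear equation does not imply solvability of the non-linear one. The main tool is an inequality for stable integrals with values in $L^{\alpha}$, which makes the Picard map a contraction without any truncation of the noise.
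\end{abstract}

\section{Introduction}

Stable noise is the basic model for a random forcing which is dominated by rare and large shocks. Its L\'evy measure integrates no power $|z|^p$: the large jumps rule out $p\geq\alpha$, and the small ones rule out $p\leq\alpha$. For this reason the usual fixed point argument in $L^p$ does not apply directly to equations driven by it.

We study the SPDE
\begin{equation}
\label{spde}
Lu(t,x)=\sigma(u(t,x))\dot Z(t,x),\quad t>0,\ x\in\cO,
\end{equation}
where $\cO\subset\bR^d$ is a Borel set, $\sigma$ has Lipschitz constant at most $C_\sigma>0$, and $Z$ is an $\alpha$-stable L\'evy noise with $\alpha\in(0,2)$. The tails of $Z$ may be non-symmetric, unless $\alpha=1$. The operator $L$ and the boundary conditions enter only through the fundamental solution $G(t,x,y)$, which may be any real Borel function. The initial condition enters through a deterministic Borel function $u_0(t,x)$, bounded on $[0,T]\times\cO$ for each $T$. A {\bf mild solution} is a predictable process $u$ such that, for each $t\geq0$ and $x\in\cO$, almost surely $\int_0^t\int_\cO|G(t-s,x,y)\sigma(u(s,y))|^\alpha dyds<\infty$ and
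\begin{equation}
\label{mild}
u(t,x)=u_0(t,x)+\int_0^t\int_\cO G(t-s,x,y)\sigma(u(s,y))Z(ds,dy).
\end{equation}
The first requirement only says that the stochastic integral exists (see \cite{RW86} and Theorem 4.1 of \cite{CK15}). Solutions which are modifications of each other are identified.

Our starting point is the article \cite{B14} of Balan. There it is shown that the linear equation ($\sigma=1$) has a solution if and only if $G(\cdot,x,\cdot)\in L^\alpha([0,T]\times\cO)$ for all $T$ and $x$. The main theorem of \cite{B14} gives existence for (\ref{spde}) when $\cO$ is bounded, $\alpha\neq1$,
\begin{equation}
\label{Lp}
\int_0^T\sup_{x\in\cO}\int_\cO|G(t,x,y)|^pdydt<\infty\quad\mbox{for all $T$, for a suitable } p>\alpha,
\end{equation}
and $G$ satisfies two continuity conditions in $L^p$. The proof stops the noise at its first large jump. Chong \cite{C17a} developed an $L^p$ theory for Volterra equations which needs no continuity of the kernel. Combined with stopping, it gives existence and uniqueness on bounded domains, still under a condition with $p>\alpha$; see also \cite{CDH19}.

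On $\bR^d$ there is no first large jump. Using a truncation level which grows in space, Chong \cite{C17b} constructed a solution of the heat equation for $\alpha<1+2/d$, and more generally for kernels with bounds of Gaussian type. He left uniqueness open, and his moment bounds which are uniform in space require $\sigma$ to be sublinear. For $\sigma(u)=cu$, Berger, Chong and Lacoin \cite{BCL23} proved existence and uniqueness for noises with positive jumps, and Balan and Jim\'enez \cite{BJ24} gave a series expansion for symmetric noise. Jim\'enez \cite{J23} proved uniqueness for the wave equation, using the finite speed of propagation. Uniqueness for the heat equation on $\bR^d$ with a general Lipschitz $\sigma$ is stated as an open problem in \cite{BJ24,J23} and, in October 2026, in \cite{J26}.

We obtain three results. Theorem \ref{main} gives existence and uniqueness on an arbitrary domain, with $|G|^p$ in (\ref{Lp}) replaced by $|G|^\alpha(1+\log_+|G|)(1+|x-y|)^\ve$ for some $\ve>0$. Theorem \ref{uniq} shows that for kernels of heat or fractional heat type, uniqueness holds without any moment or growth condition on the solution. Theorem \ref{crit} shows that on a bounded domain, for kernels of convolution type, the $L^\alpha\log L$ condition is necessary and sufficient. In particular, the condition $G\in L^\alpha$ is not enough.

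Two points are not settled here. On unbounded domains, we show that the factor $(1+|x-y|)^\ve$ cannot be replaced by any power of the logarithm, but we do not identify the exact decay condition. For kernels outside the scope of Theorems \ref{uniq} and \ref{crit}, uniqueness is proved only in the class described in Theorem \ref{main}.

For {\em deterministic} integrands, it is classical that a logarithmic condition governs double stable integrals and the membership of stable paths in $L^\alpha$; see \cite{RW86,NS94} and Section 11.3 of \cite{ST94}. Our key estimate is a quantitative version of this fact for predictable integrands. Its proof splits the jumps at the level under consideration, as in \cite{GM83,B14}, and passes from tails to moments by the stopping argument of Lenglart \cite{L77}.

The paper has the following structure.
\begin{itemize}
\item Section \ref{sec-noise} recalls the noise and the stochastic integral.
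\item Section \ref{sec-ineq} proves the key estimate, and a second inequality which is needed for the necessity part.
\item Section \ref{sec-main} states the main results, applies them to examples, and proves them.
\item Appendix \ref{appA} deals with predictable versions, and Appendix \ref{appB} with a supremum over Poisson points.
\end{itemize}

\section{The noise and the stochastic integral}
\label{sec-noise}

We write $\xi=(t,x)$, $\eta=(s,y)$, $\cO_T=[0,T]\times\cO$, $\br{x}=1+|x|$, and $Q_k=k+[0,1)^d$ for $k\in\bZ^d$. The constants $C,c>0$ may change from line to line.

Let $(\cF_t)$ be a filtration satisfying the usual conditions. Let $N=\sum_i\delta_{(\eta_i,z_i)}$ be an $(\cF_t)$-Poisson random measure on $\bR_+\times\bR^d\times(\bR\setminus\{0\})$ with intensity $d\eta\,\nu(dz)$, where
$$\nu(dz)=\alpha|z|^{-\alpha-1}(c_+1_{\{z>0\}}+c_-1_{\{z<0\}})dz,\quad c_\pm\geq0,\quad c_++c_-=1.$$
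As in \cite{B14}, we take $c_+=c_-$ if $\alpha=1$. The compensated measure is denoted by $\widehat N$. For $0<r<r'$,
\begin{equation}
\label{nu}
\nu(|z|>r)=r^{-\alpha},\quad \int_{|z|\leq r}z^2d\nu=\frac{\alpha r^{2-\alpha}}{2-\alpha},\quad \int_{r<|z|\leq r'}|z|^\alpha d\nu=\alpha\log\frac{r'}{r},
\end{equation}
and $\int_{|z|>r}|z|d\nu=\frac{\alpha}{\alpha-1}r^{1-\alpha}$ if $\alpha>1$.

We call a predictable process $f$ {\em integrable} on $\cO_T$ if $\int_{\cO_T}|f|^\alpha d\eta<\infty$ a.s. For $t\leq T$, its integral $I_t(f)=\int_{\cO_t}f\,dZ$ is
\begin{equation}
\label{int}
I_t(f)=\int fz1_{\{|fz|\leq1\}}d\widehat N+\int fz1_{\{|fz|>1\}}dN+b\int{\rm sgn}(f)|f|^\alpha d\eta,
\end{equation}
where $\eta$ ranges over $\cO_t$, $b=(c_+-c_-)\alpha/(1-\alpha)$ if $\alpha\neq1$, and $b=0$ if $\alpha=1$. This equals $\int fz\,dN$ if $\alpha<1$ and $\int fz\,d\widehat N$ if $\alpha>1$. It is the integral of \cite{B14}, extended by localization, and $Z(B)$ is the integral of $1_B$.

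We use the following standard facts (see Chapter II of \cite{JS03}). The integral is linear in $f$. It is c\`adl\`ag in $t$, its jumps are the values $f(\eta_i)z_i$, and it has no fixed time of discontinuity. For a stopping time $\tau$, we have $I_{t\wedge\tau}(f)=I_t(f1_{\{s\leq\tau\}})$. Finally, as in Section 4 of \cite{B14},
\begin{equation}
\label{weak}
P(\sup_{t\leq T}|I_t(f)|\geq\lambda)\leq C\lambda^{-\alpha}E\int_{\cO_T}|f|^\alpha d\eta,\quad\lambda>0.
\end{equation}
For $\lambda=1$ this follows by applying (\ref{nu}) to the three terms in (\ref{int}), and the general case follows by linearity.

Given a weight $\rho\geq0$ and a predictable $v$, put $V=\int_{\cO_T}\rho|v|^\alpha d\eta$. To {\em stop $V$ at level $n$} means to replace $v$ by $v'=v1_{\{s\leq\tau\}}$, where $\tau=T\wedge\inf\{t;\int_{\cO_t}\rho|v|^\alpha d\eta>n\}$. By left-continuity, $\int\rho|v'|^\alpha d\eta\leq V\wedge n$, and $\tau=T$ on $\{V\leq n\}$.

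We set $G(\xi,\eta)=G(t-s,x,y)$ if $s<t$ and $x,y\in\cO$, and $G(\xi,\eta)=0$ otherwise. If $G(\xi,\cdot)v$ is integrable for every $\xi$, we write
$$\cK v(\xi)=I_t(G(\xi,\cdot)v),$$
and we always choose a predictable version (Lemma \ref{version}).

\section{Inequalities for the stochastic integral}
\label{sec-ineq}

Condition (\ref{rho}) below says that $\rho(\eta)$ dominates the norm of $|g(\cdot,\eta)|^\alpha$ in the Orlicz space $L\log L(\mu)$.

\begin{theorem}
\label{key}
Let $(S,\mu)$ be a probability space. Let $g:S\times\cO_T\to\bR$ and $\rho:\cO_T\to(0,\infty)$ be measurable functions such that
\begin{equation}
\label{rho}
\int_S|g(\xi,\eta)|^\alpha\Big(1+\log_+\frac{|g(\xi,\eta)|^\alpha}{\rho(\eta)}\Big)\mu(d\xi)\leq\rho(\eta)\quad\mbox{for a.e. }\eta.
\end{equation}
Let $v$ be predictable, with $g(\xi,\cdot)v$ integrable for each $\xi\in S$. Let $X$ be a jointly measurable version of $X(\xi)=I_T(g(\xi,\cdot)v)$, and put $V=\int_{\cO_T}\rho|v|^\alpha d\eta$. Then, for all $\lambda>0$ and $\theta\in(0,1)$,
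\begin{align}
\label{key1}
P\Big(\int_S|X|^\alpha d\mu>\lambda\Big)&\leq C\lambda^{-1}E(V\wedge\lambda),\\
\label{key2}
E\Big[\Big(\int_S|X|^\alpha d\mu\Big)^\theta\Big]&\leq\frac{C}{1-\theta}E(V^\theta),
\end{align}
where $C$ depends only on $\alpha$.
\end{theorem}

\pf {\em Step 1. Decomposition.} Stop $V$ at level $1$, and let $V'=\int\rho|v'|^\alpha d\eta\leq V\wedge1$. Consider the predictable set
$$\cA=\{(\omega,\eta,z);\ \rho(\eta)|v'(\eta)z|^\alpha>1\},$$
which does not depend on $\xi$. By (\ref{nu}), $E[N(\cA)]=E(V')$. Hence the event $\Omega_0=\{V\leq1,N(\cA)=0\}$ satisfies $P(\Omega_0^c)\leq2E(V\wedge1)$.

Fix $\xi$ and let $f=g(\xi,\cdot)v'$. By (\ref{int}), $X(\xi)=M(\xi)+B(\xi)+D(\xi)$ a.s. on $\Omega_0$. Here $M(\xi)=\int fz1_{\{|fz|\leq1\}}d\widehat N$, and
\begin{align*}
B(\xi)&=\int_{\cA^c}fz1_{\{|fz|>1\}}dN,&D(\xi)&=b\int{\rm sgn}(f)|f|^\alpha d\eta&&\mbox{if }\alpha\leq1,\\
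B(\xi)&=\int_{\cA^c}fz1_{\{|fz|>1\}}d\widehat N,&D(\xi)&=-\int_{\cA}fz1_{\{|fz|>1\}}\nu(dz)d\eta&&\mbox{if }\alpha>1.
\end{align*}

{\em Step 2. The drift.} If $\alpha\leq1$, then $\|D\|_{L^\alpha(\mu)}\leq\|D\|_{L^1(\mu)}\leq|b|V'$ by (\ref{rho}). If $\alpha>1$, integration over $|z|>(\rho^{1/\alpha}|v'|)^{-1}$ gives
$$|D(\xi)|\leq\frac{\alpha}{\alpha-1}\int|g(\xi,\eta)|\,\rho(\eta)^{1-1/\alpha}|v'(\eta)|^\alpha d\eta.$$
Since $\|g(\cdot,\eta)\|_{L^\alpha(\mu)}\leq\rho(\eta)^{1/\alpha}$, Minkowski's inequality yields $\|D\|_{L^\alpha(\mu)}\leq CV'$. In both cases, $\|D\|_{L^\alpha(\mu)}\leq C$.

{\em Step 3. The jumps.} By (\ref{nu}), $E[M(\xi)^2]=\frac{\alpha}{2-\alpha}E\int|f|^\alpha d\eta$. The jumps which appear in $B(\xi)$ satisfy $|f|^{-\alpha}<|z|^\alpha\leq(\rho|v'|^\alpha)^{-1}$. The ratio of these two bounds is $|g|^\alpha/\rho$, which does not involve $v'$. Therefore
$$E|B(\xi)|^\alpha\leq CE\int_{\cA^c}|fz|^\alpha1_{\{|fz|>1\}}\nu(dz)d\eta=CE\int|f|^\alpha\log_+\frac{|g(\xi,\eta)|^\alpha}{\rho(\eta)}d\eta.$$
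The first inequality uses the subadditivity of $r^\alpha$ if $\alpha\leq1$. If $\alpha>1$, it uses the Burkholder-Davis-Gundy inequality and the subadditivity of $r^{\alpha/2}$.

Now $|M+B|^\alpha\leq2^\alpha(1+M^2+|B|^\alpha)$. Integrating in $\xi$ and using (\ref{rho}), we get
$$E\Big[1_{\Omega_0}\int_S(|X-D|^\alpha-2^\alpha)_+d\mu\Big]\leq CE(V').$$
By Markov's inequality and Step 2, there is a constant $C_0\geq1$ such that $P(\int|X|^\alpha d\mu>C_0)\leq CE(V\wedge1)$. Applying this to $(C_0/\lambda)^{1/\alpha}v$ gives (\ref{key1}). To obtain (\ref{key2}), multiply (\ref{key1}) by $\theta\lambda^{\theta-1}$ and integrate, noting that $\theta\int_0^\infty\lambda^{\theta-2}(V\wedge\lambda)d\lambda=V^\theta/(1-\theta)$. \fin

The next lemma shows that an integral which has become large is unlikely to come back near $0$.

\begin{lemma}
\label{return}
Let $f$ be integrable on $\cO_T$, $Y_t=I_t(f)$ and $Y^*=\sup_{t\leq T}|Y_t|$. Then
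$$E\big[(Y^*)^\alpha1_{\{|Y_T|\leq Y^*/4\}}\big]\leq CE\int_{\cO_T}|f|^\alpha d\eta.$$
\end{lemma}

\pf For $k\in\bZ$, let $\tau_k=\inf\{t\leq T;|Y_t|>2^k\}$, with $\inf\emptyset=\infty$, and let $f_k=f1_{\{\tau_k<s\leq\tau_{k+1}\}}$. On the event $F_k=\{2^k<Y^*\leq2^{k+1},|Y_T|\leq Y^*/4\}$ we have $\tau_k\leq T$ and $\tau_{k+1}=\infty$, so that $|I_T(f_k)|=|Y_T-Y_{\tau_k}|\geq2^{k-1}$. By (\ref{weak}), $2^{(k+1)\alpha}P(F_k)\leq CE\int|f_k|^\alpha d\eta$. The $f_k$ have disjoint supports, and we conclude by summing over $k$. \fin

\section{The main results}
\label{sec-main}

Let $\cM_T$ be the set of probability measures on $\cO_T$ which are concentrated on $[0,T]\times Q_k$ for some $k\in\bZ^d$. For $\theta\in(0,1)$, let $\cH_\theta$ be the class of predictable processes $v$ such that
$$\sup_{\mu\in\cM_T}E\Big[\Big(\int|v|^\alpha d\mu\Big)^\theta\Big]<\infty\quad\mbox{for all }T>0.$$
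These classes decrease as $\theta$ increases. They contain every predictable $v$ for which $E|v(\xi)|^\alpha$ is bounded on each $\cO_T$.

\begin{theorem}
\label{main}
Let $\alpha\in(0,2)$. Suppose that there exist $\ve>0$ and a locally integrable function $J$ on $[0,\infty)$ such that, for all $t>0$ and $x\in\cO$,
\begin{equation}
\label{H}
\int_\cO|G(t,x,y)|^\alpha\big(1+\log_+|G(t,x,y)|\big)\br{x-y}^\ve dy\leq J(t).
\end{equation}
Then (\ref{spde}) has a mild solution $u$ which belongs to $\cH_\theta$ for every $\theta\in(0,1)$. In particular,
\begin{equation}
\label{mom}
\sup_{(t,x)\in[0,T]\times\cO}E|u(t,x)|^q<\infty\quad\mbox{for all }q\in(0,\alpha),\ T>0.
\end{equation}
If $u'$ is a mild solution such that $u'1_{\{t\leq\tau_n\}}\in\cH_\theta$ for all $n$, for some $\theta\in(\frac{d}{d+\ve},1)$ and some stopping times $\tau_n\uparrow\infty$, then $u'=u$.
\end{theorem}

\begin{remark}
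{\rm If $\cO$ is bounded, the factor $\br{x-y}^\ve$ plays no role, and (\ref{Lp}) implies (\ref{H}). The solution of \cite{B14} has bounded $p$-th moments up to suitable stopping times, so it coincides with $u$. The case $\sigma=1$ shows that (\ref{mom}) fails in general for $q=\alpha$.}
\end{remark}

The next result puts no condition on the solutions. The function $\psi$ allows $G$ to vanish at the boundary of $\cO$.

\begin{theorem}
\label{uniq}
Let $x_0\in\cO$ and let $\psi:\cO\to(0,\infty)$ be Borel. Suppose that for each $T>0$ one of the following conditions holds, with $C,R,m,H$ depending on $T$. The upper bounds are assumed for $t\in(0,T]$, the lower bounds for $t\in[1,T+1]$, and both for all $x,y\in\cO$.

(a) $\alpha<1+2/d$, and
$$\frac{\psi(x)}{\psi(y)}|G(t,x,y)|\leq Ct^{-d/2}e^{-|x-y|^2/(Ct)},\qquad|G(t,x_0,y)|\geq C^{-1}\psi(y)e^{-C|y|^2}.$$

(b) For some $m>d$,
$$\frac{\psi(x)}{\psi(y)}|G(t,x,y)|\leq H(t,x-y),\qquad|G(t,x_0,y)|\geq C^{-1}\psi(y)\br{y}^{-m/\alpha},$$
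where $H^\alpha(1+\log_+H)$ is integrable on $(0,T]\times\{|z|\leq R\}$, and $H(t,z)^\alpha\leq C\br{z}^{-m}$ for $|z|>R$.

Then (\ref{spde}) has at most one mild solution.
\end{theorem}

\begin{theorem}
\label{crit}
Let $\cO$ be bounded and open, and let $u_0=0$. Suppose that $cH(t,x-y)\leq|G(t,x,y)|\leq CH(t,x-y)$ for all $t>0$ and $x,y\in\cO$, where $H\geq0$ is a Borel function such that:\\
(i) $\int_0^\infty H(t,z)dt>0$ for a.e. $z$ in a neighbourhood of $0$;\\
(ii) there is a compact set $K\subset\cO-\cO$ such that $H$ is bounded on $(0,T]\times K^c$ for each $T$.\\
Then the following statements are equivalent:\\
(1) for each Lipschitz function $\sigma$, (\ref{spde}) has exactly one mild solution;\\
(2) for $\sigma(u)=1+|u|$, (\ref{spde}) has a mild solution;\\
(3) $\int_0^T\int_KH^\alpha(1+\log_+H)\,dzdt<\infty$ for all $T>0$.
\end{theorem}

\begin{proposition}
\label{tail}
Let $\cO=\bR^d$, $u_0=0$ and $\sigma(u)=1+u$. For each $a>0$ there is a bounded kernel $G\geq0$ with
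$$\sup_{t,x}\int_{\bR^d}G(t,x,y)^\alpha\log^a(e+|x-y|)dy<\infty$$
for which (\ref{mild}) has no solution.
\end{proposition}

In the examples, we use the fact that $r^\alpha(1+\log_+r)\leq C(r^\alpha+r^p)$ for any $p>\alpha$.

\begin{example} (Heat and parabolic equations)
{\rm Suppose that $G$ satisfies the upper bound in Theorem \ref{uniq}(a) with $\psi=1$, as the Dirichlet heat kernel of any domain does. Then $\int|G|^p\br{x-y}^\ve dy\leq Ct^{-d(p-1)/2}$ for $t\leq T$, so (\ref{H}) holds if $\alpha<1+2/d$. For $L=\frac{\partial}{\partial t}-\frac12\Delta$ on $\bR^d$ the lower bound holds too. Hence {\em for $\alpha<1+2/d$, the stochastic heat equation on $\bR^d$ has exactly one mild solution, and this solution satisfies (\ref{mom})}. For $\alpha\geq1+2/d$, even the linear equation has no solution. The same existence and uniqueness statement holds for any operator on $\bR^d$ whose kernel has two-sided Gaussian bounds.

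Let now $\cO$ be a bounded $C^{1,1}$ domain and $\psi(x)={\rm dist}(x,\partial\cO)$. On bounded time intervals, the Dirichlet heat kernel is bounded above and below by expressions of the form $C(1\wedge\frac{\psi(x)\psi(y)}{t})t^{-d/2}e^{-c|x-y|^2/t}$ (see \cite{Z02,S04}). Since either $\psi(x)\leq2\psi(y)$ or $\psi(x)\leq2|x-y|$, we have $\frac{\psi(x)}{\psi(y)}(1\wedge\frac{\psi(x)\psi(y)}{t})\leq2+4|x-y|^2/t$. So Theorem \ref{uniq}(a) applies in this case as well.}
\end{example}

\begin{example} (Fractional heat equation)
{\rm Let $L=\frac{\partial}{\partial t}+(-\Delta)^\gamma$ on $\bR^d$, with $\gamma\in(0,1)$. By \cite{BG60}, $G(t,x,y)$ is comparable to $t^{-d/(2\gamma)}\wedge t|x-y|^{-d-2\gamma}$. Thus the linear equation has a solution if and only if
$$\frac{d}{d+2\gamma}<\alpha<1+\frac{2\gamma}{d}.$$
If $p(d+2\gamma)>d+\ve$, then by scaling $\int G^p\br{x-y}^\ve dy\leq Ct^{-d(p-1)/(2\gamma)}$ for $t\leq T$. So (\ref{H}) holds in this whole range, and so does condition (b) of Theorem \ref{uniq}, with $\psi=1$ and $m=\alpha(d+2\gamma)$. Equation (\ref{spde}) therefore has exactly one mild solution. Since $G$ has polynomial tails, even existence is not covered by the Gaussian-type bounds of \cite{C17b}.}
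\end{example}

\begin{example} (Wave equation)
{\rm For $d\leq2$, the wave kernel is supported in $\{|x-y|\leq t\}$ and lies in $L^p([0,T]\times\bR^d)$ for all $p<2$. So Theorem \ref{main} applies for all $\alpha\in(0,2)$. Existence and uniqueness are known here \cite{J23}; the theorem also gives (\ref{mom}).}
\end{example}

\begin{example} (A critical kernel)
{\rm Let $\cO$ be bounded and open, and
$$G(t,x,y)^\alpha=|x-y|^{-d}\big(\log(e+|x-y|^{-1})\big)^{-a},\quad x\neq y.$$
Condition (\ref{Lp}) fails for every $a$. The linear equation has a solution if and only if $a>1$. By Theorem \ref{crit}, the non-linear equation is well-posed for all Lipschitz $\sigma$ if and only if $a>2$.}
\end{example}

\subsection{Proof of Theorem \ref{main}}

Fix $T>0$ and $\theta\in(\frac{d}{d+\ve},1)$. For $\kappa>0$, define
$$\|v\|_\kappa^{\alpha\theta}=\sup_{\mu\in\cM_T}E\Big[\Big(\int e^{-\kappa t}|v(\xi)|^\alpha\mu(d\xi)\Big)^\theta\Big].$$
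With $r=1\wedge\alpha\theta$, the map $v\mapsto\|v\|_\kappa^r$ is subadditive. Since $\cM_T$ contains the Dirac masses, $\|v\|_\kappa=0$ if and only if $v(\xi)=0$ a.s. for every $\xi\in\cO_T$.

\begin{lemma}
\label{contr}
Under (\ref{H}), $\cK v$ is well-defined for $v\in\cH_\theta$. Moreover, there exists $\kappa$ such that $\|\cK v\|_\kappa\leq(2C_\sigma)^{-1}\|v\|_\kappa$ for all $v\in\cH_\theta$.
\end{lemma}

\pf Choose $\ve'\in(0,\ve)$ with $\ve'\theta/(1-\theta)>d$, and let $\delta\in(0,1)$. Let $\mu\in\cM_T$ be concentrated on $[0,T]\times Q_k$. Put
$$g(\xi,\eta)=e^{-\kappa(t-s)/\alpha}G(\xi,\eta),\qquad\tilde v(\eta)=e^{-\kappa s/\alpha}v(\eta),\qquad\varphi(\eta)=\delta\br{y-k}^{-d-1-\ve'},$$
and
$$\rho(\eta)=\varphi(\eta)+\int|g(\xi,\eta)|^\alpha\Big(1+\log_+\frac{|g(\xi,\eta)|^\alpha}{\varphi(\eta)}\Big)\mu(d\xi).$$
For $x\in Q_k$ we have $\br{y-k}\leq C\br{x-y}$, and hence
$$\Big(1+\log_+\frac{|g|^\alpha}{\varphi}\Big)\br{y-k}^{\ve'}\leq C\Big(1+\log\frac1\delta\Big)(1+\log_+|G|)\br{x-y}^\ve.$$
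By (\ref{H}) and Fubini's theorem,
$$\int_{\cO_T}\rho(\eta)\br{y-k}^{\ve'}d\eta\leq C\delta T+C\Big(1+\log\frac1\delta\Big)\int_0^Te^{-\kappa t}J(t)dt=:\Theta,$$
where $C$ does not depend on $\mu$, $\delta$ or $\kappa$. In particular $\rho$ is finite outside a null set, on which we redefine it to be $1$. Since $\rho\geq\varphi$ a.e., (\ref{rho}) holds.

Let $a_j$ be the integral of $\rho$ over $[0,T]\times(Q_j\cap\cO)$. By H\"older's inequality,
$$\sum_ja_j^\theta\leq\Big(\sum_ja_j\br{j-k}^{\ve'}\Big)^\theta\Big(\sum_j\br{j}^{-\ve'\theta/(1-\theta)}\Big)^{1-\theta}\leq C\Theta^\theta.$$
If $a_j>0$, the measure $a_j^{-1}1_{Q_j}(y)\rho(\eta)d\eta$ belongs to $\cM_T$. As $\theta<1$, it follows that
\begin{equation}
\label{cells}
E\Big[\Big(\int_{\cO_T}\rho|\tilde v|^\alpha d\eta\Big)^\theta\Big]\leq\sum_ja_j^\theta\|v\|_\kappa^{\alpha\theta}\leq C\Theta^\theta\|v\|_\kappa^{\alpha\theta}.
\end{equation}
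For $\mu=\delta_\xi$ we have $\rho\geq|g(\xi,\cdot)|^\alpha$ a.e., so (\ref{cells}) shows that $G(\xi,\cdot)v$ is integrable. For general $\mu$, we apply (\ref{key2}) to $I_T(g(\xi,\cdot)\tilde v)=e^{-\kappa t/\alpha}\cK v(\xi)$ and use (\ref{cells}). This gives $\|\cK v\|_\kappa^{\alpha\theta}\leq C\Theta^\theta\|v\|_\kappa^{\alpha\theta}$. Finally, $\Theta$ can be made arbitrarily small by taking first $\delta$ small and then $\kappa$ large. \fin

Define $u_{n+1}=u_0+\cK\sigma(u_n)$ for $n\geq0$. By Lemma \ref{contr} and induction, $u_n\in\cH_\theta$ and $\|u_{n+1}-u_n\|_\kappa\leq2^{-n}\|u_1-u_0\|_\kappa$. Taking Dirac masses, we see that $u_n(\xi)$ converges a.s. for each $\xi$. Let $u=\lim_nu_n$ where this limit exists in $\bR$, and $u=0$ elsewhere. The process $u$ is predictable and does not depend on $T$ or $\theta$.

For each $\mu\in\cM_T$, Fubini's theorem gives $u_n\to u$ a.e. for $P\times\mu$. By Fatou's lemma,
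$$\|u-u_n\|_\kappa^r\leq\sum_{l\geq n}\|u_{l+1}-u_l\|_\kappa^r\to0.$$
Hence $u\in\cH_\theta$ and, by Lemma \ref{contr}, $\|u-u_0-\cK\sigma(u)\|_\kappa=0$. So $u$ is a mild solution. Since $\theta$ can be taken arbitrarily close to $1$, $u$ lies in every $\cH_\theta$, and (\ref{mom}) follows by taking Dirac masses.

For uniqueness, let $w=(u-u')1_{\{t\leq\tau_n\}}$ and $v=(\sigma(u)-\sigma(u'))1_{\{t\leq\tau_n\}}$. Then $w(\xi)=1_{\{t\leq\tau_n\}}\cK v(\xi)$ a.s., so that $\|w\|_\kappa\leq\frac12\|w\|_\kappa<\infty$. Thus $w=0$, and we let $n\to\infty$. \fin

\subsection{Proof of Theorem \ref{uniq}}

\begin{proposition}
\label{zero}
Let $v$ be predictable, with $\cK v$ well-defined and $|v(\xi)|\leq C_\sigma|\cK v(\xi)|$ a.s. for each $\xi$. Fix $T>0$ and assume one of the following:\\
(a) $\alpha<1+2/d$, the upper bound of Theorem \ref{uniq}(a) holds with $\psi=1$, and $V:=\int_{\cO_T}e^{-a|y|^2}|v|^\alpha d\eta<\infty$ a.s. for some $a>0$;\\
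(b) the upper bound of Theorem \ref{uniq}(b) holds with $\psi=1$ and with $H$ and $m$ as described there, and $V:=\int_{\cO_T}\br{y}^{-m}|v|^\alpha d\eta<\infty$ a.s.\\
Then $v=0$ a.e. on $\Omega\times\cO_T$.
\end{proposition}

\pf Stopping $V$ at level $n$ preserves the inequality $|v|\leq C_\sigma|\cK v|$. So we may assume that $V\leq n$, and that $v$ vanishes after time $T$.

{\em Case (a).} Let $\kappa\geq1\vee T^{-1}$ and $\delta\in(0,1)$. On $S=[0,1/\kappa]\times\bR^d$ define
$$w(\xi)=\exp\{-(a+\kappa t)(1+|x|^2)\},\qquad\pi(\xi)=c_d\kappa(1+|x|^2)^{-d},$$
where $c_d$ makes $\pi$ a probability density. We will apply Theorem \ref{key} on the time interval $[0,1/\kappa]$, with $\mu=\pi\,d\xi$, $g(\xi,\eta)=(w(\xi)/\pi(\xi))^{1/\alpha}G(\xi,\eta)$ and $\rho=\delta w$. Writing $q(\xi,\eta)=|G(\xi,\eta)|^\alpha w(\xi)/w(\eta)$, condition (\ref{rho}) becomes
\begin{equation}
\label{q}
\int_Sq(\xi,\eta)\Big(1+\log_+\frac{q(\xi,\eta)}{\delta\pi(\xi)}\Big)d\xi\leq\delta.
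\end{equation}

Let $r=t-s\in(0,1/\kappa]$, $z=x-y$ and $A=a+1$. Then
\begin{align*}
\log\frac{w(\xi)}{w(\eta)}&=-\kappa r(1+|x|^2)+(a+\kappa s)(|y|^2-|x|^2)\\
&\leq-\kappa r(1+|x|^2)+2A|x||z|+A|z|^2\leq-\frac{\kappa r}{2}(1+|x|^2)+\frac{3A^2|z|^2}{\kappa r}.
\end{align*}
For $\kappa$ large, the last term is absorbed by the Gaussian factor of $G$. So, with $C$ and $c$ independent of $\kappa$,
$$q\leq Cr^{-\alpha d/2}\exp\{-c|z|^2/r-\kappa r(1+|x|^2)/2\}.$$
Choose $\zeta>0$ so small that $\chi:=(\alpha-1)d/2+\zeta d(1+\alpha/2)<1$. We use the bounds $\log_+y\leq y^\zeta/\zeta$ and $(1+|x|^2)^{d\zeta}e^{-\kappa r(1+|x|^2)/2}\leq Cr^{-d\zeta}$. They show that the integrand in (\ref{q}) is at most $C_\delta r^{-\chi-d/2}e^{-c|z|^2/r}$. Its integral is at most $C_\delta\int_0^{1/\kappa}r^{-\chi}dr$. Hence (\ref{q}) holds for all $\eta$, once $\kappa$ is large enough in terms of $\delta$.

Let $U=\int_{\cO_{1/\kappa}}w|v|^\alpha d\eta\leq n$. By (\ref{key2}) with $\theta=1/2$,
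$$E(U^{1/2})\leq C_\sigma^{\alpha/2}E\Big[\Big(\int_{\cO_{1/\kappa}}w|\cK v|^\alpha d\xi\Big)^{1/2}\Big]\leq CC_\sigma^{\alpha/2}\delta^{1/2}E(U^{1/2}),$$
with $C$ depending only on $\alpha$. For $\delta$ small, this forces $U=0$. We now repeat the argument on $[1/\kappa,2/\kappa]$, with time shifted and with the same $\kappa$, and so on up to time $T$.

{\em Case (b).} Fix $\theta\in(d/m,1)$, and let $\delta\in(0,1)$ and $\kappa>0$. Put
$$M_k=E\Big[\Big(\int_0^T\int_{Q_k\cap\cO}e^{-\kappa s}|v|^\alpha dyds\Big)^\theta\Big],\quad k\in\bZ^d.$$
Since $V\leq n$, we have $M_k\leq Cn^\theta\br{k}^{m\theta}$. Let $\mu$ be the uniform law on $[0,T]\times Q_k$, $g=T^{1/\alpha}e^{-\kappa(t-s)/\alpha}G$ and $\rho(\eta)=\delta\br{y-k}^{-m}$.

We claim that (\ref{rho}) holds for all $k$ and $\eta$, if $\kappa$ is large enough in terms of $\delta$. If $|y-k|\leq R+\sqrt d$, then $\rho(\eta)\geq c\delta$, and the left-hand side of (\ref{rho}) is at most
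$$C_\delta\int_0^T\int_{|z|\leq R+2\sqrt d}e^{-\kappa t}H^\alpha(1+\log_+H)\,dzdt,$$
which tends to $0$ as $\kappa\to\infty$. If $|y-k|>R+\sqrt d$, then $|G(\xi,\eta)|^\alpha\leq C\br{y-k}^{-m}$ for $x\in Q_k$, and the left-hand side is at most $C_\delta\kappa^{-1}\br{y-k}^{-m}$. This proves the claim.

Applying (\ref{key2}) to $e^{-\kappa s/\alpha}v$, we obtain
\begin{equation}
\label{Mk}
M_k\leq C\delta^\theta E\Big[\Big(\int_{\cO_T}\br{y-k}^{-m}e^{-\kappa s}|v|^\alpha d\eta\Big)^\theta\Big].
\end{equation}
We split the integral according to the cubes $Q_j$. If $|j|_\infty>2|k|_\infty$, then $\br{y-k}\geq c\br{y}$ on $Q_j$, so all these cubes together contribute at most $Cn$ to the integral. For the other cubes we use the subadditivity of $r^\theta$ and the fact that $\sum_j\br{j}^{-m\theta}<\infty$. With $A(l)=\max_{|k|_\infty\leq l}M_k$, this gives
$$A(l)\leq C_1\delta^\theta\big(n^\theta+A(2l)\big),\quad l\geq1,$$
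where $C_1$ does not depend on $l$, $\delta$ or $\kappa$.

Choose $\delta$ so that $C_1\delta^\theta<2^{-m\theta}$. Iterating, and using $A(l)\leq Cn^\theta l^{m\theta}$, we find that $M^*=\sup_kM_k$ is finite. We then return to (\ref{Mk}) and use subadditivity for all the cubes. This gives $M^*\leq C_2\delta^\theta M^*$, with $C_2$ independent of $\delta$ and $\kappa$. If $\delta$ was chosen small enough, $M^*=0$. \fin

Let $u$ and $u'$ be mild solutions, and put $v(\eta)=\psi(y)(\sigma(u(\eta))-\sigma(u'(\eta)))$. Let $\cK^\psi$ be the operator with kernel $\psi(x)G(t,x,y)/\psi(y)$. Then $\psi(x)(u-u')(\xi)=\cK^\psi v(\xi)$ a.s., and so $|v|\leq C_\sigma|\cK^\psi v|$. The integrability required in (\ref{mild}) at the point $(T+1,x_0)$, combined with the lower bound on $G$, shows that the variable $V$ of Proposition \ref{zero} is finite a.s. Hence $v=0$ a.e. on $\Omega\times\cO_T$. It follows that $\cK^\psi v(\xi)=0$ a.s., that is $u(\xi)=u'(\xi)$ a.s., for every $\xi\in\cO_T$. \fin

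\subsection{Proof of Theorem \ref{crit}}

Let $h(t,z)=H(t,z)^\alpha$ for $t>0$, and $h(t,z)=0$ for $t\leq0$.

\begin{lemma}
\label{auto}
Under the assumptions of Theorem \ref{crit}, any mild solution satisfies $\int_{\cO_T}|\sigma(u)|^\alpha d\eta<\infty$ a.s., for all $T>0$.
\end{lemma}

\pf By Fubini's theorem, for almost all $\omega$ the function
$$W(\xi)=\int_{\bR_+\times\cO}h(\xi-\eta)|\sigma(u(\eta))|^\alpha d\eta$$
is finite a.e. on $\bR_+\times\cO$. Fix such an $\omega$, and a point $\eta_0\in[0,T]\times\overline{\cO}$. By (i), and since $\cO$ is open, $h(\cdot-\eta_0)>0$ on a subset of $\bR_+\times\cO$ of positive measure. So there is a bounded set $A\subset\bR_+\times\cO$ on which $W$ is bounded, such that
$$\phi(\eta)=\int_A(h\wedge1)(\xi-\eta)d\xi$$
is positive at $\eta_0$. The function $\phi$ is continuous, as the convolution of an integrable function with a bounded one. Moreover, $\int\phi|\sigma(u)|^\alpha d\eta\leq\int_AWd\xi<\infty$. Thus $|\sigma(u)|^\alpha$ is integrable near $\eta_0$, and we conclude by compactness. \fin

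$(3)\Rightarrow(1)$. By (ii), condition (3) holds with $\cO-\cO$ in place of $K$. This implies (\ref{H}), so a solution exists. Uniqueness follows from Lemma \ref{auto} and Proposition \ref{zero}(b), applied to $v=\sigma(u)-\sigma(u')$ with the majorant $CH1_{\cO-\cO}$.

$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. Let $u$ be a solution and $v=1+|u|$. Since $v\geq1$, $h$ is integrable on $(0,T]\times(x-\cO)$ for all $T>0$ and $x\in\cO$. Finitely many of the open sets $x-\cO$ cover $K$. So by (ii), $h$ is integrable on $(0,T]\times(\cO-\cO)$ for all $T$.

Suppose that (3) fails for some $T$. By compactness, there is $z_0\in K$ such that $h\log_+h$ is not integrable on $(0,T]\times B(z_0,r)$ for any $r>0$. Write $z_0=x_0-y_0$ with $x_0,y_0\in\cO$, and choose $r$ such that $B(x_0,r)$ and $B(y_0,2r)$ lie in $\cO$. Let
$$h_0=h1_{(0,T]\times B(z_0,r)},\quad A=[T,T+1]\times B(x_0,r),\quad D=[0,T+1]\times B(y_0,2r).$$
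For $\xi\in A$, the function $h_0(\xi-\cdot)$ vanishes outside $D$. By Lemma \ref{poisson},
\begin{equation}
\label{div}
\int_AF(\xi)d\xi=\infty\ \mbox{a.s.},\quad\mbox{where}\quad F(\xi)=\sup_{i:\,\eta_i\in D,\,|z_i|\leq1}h_0(\xi-\eta_i)|z_i|^\alpha.
\end{equation}

By Lemma \ref{auto}, $V=\int_{\cO_{T+1}}v^\alpha d\eta$ is finite a.s. Choose $n$ such that $\Omega_1=\{V\leq n\}$ has positive probability, and let $v'$ be obtained by stopping $V$ at level $n$. Fix $\xi\in A$, and apply Lemma \ref{return} on $[0,T+1]$ to $f=G(\xi,\cdot)v'$.

On $\Omega_1$ we have $Y_{T+1}=u(\xi)$ a.s. Also, on $\Omega_1$ the jumps of $Y$ are the values $G(\xi,\eta_i)v(\eta_i)z_i$, and they are at most $2Y^*$ in modulus. As $v\geq1$, this gives $F(\xi)\leq C_1(Y^*)^\alpha$ for a constant $C_1$. In particular $F(\xi)\leq4^\alpha C_1|u(\xi)|^\alpha$, unless $|Y_{T+1}|\leq Y^*/4$. Therefore
$$E\big[1_{\Omega_1}\big(F(\xi)-4^\alpha C_1|u(\xi)|^\alpha\big)_+\big]\leq CE\int_{\cO_{T+1}}h(\xi-\eta)|v'(\eta)|^\alpha d\eta.$$
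The integral of the right-hand side over $\xi\in A$ is at most $Cn\int_0^{T+1}\int_{\cO-\cO}h<\infty$. Since $\int_A|u|^\alpha d\xi\leq n$ on $\Omega_1$, we obtain $\int_AF\,d\xi<\infty$ a.s. on $\Omega_1$. This contradicts (\ref{div}). \fin

\subsection{Proof of Proposition \ref{tail}}

Let $g>0$ be given by $g(z)^\alpha=\br{z}^{-d}(\log(e+|z|))^{-a-2}$, and let
$$G(t,x,y)=\sum_j1_{Q_j}(x)1_{Q_j}(y)+1_{\{t>1\}}g(x-y).$$
This kernel has the stated integrability. Suppose that $u$ is a mild solution, and let $Z_j(t)=Z([0,t]\times Q_j)$. For $t\leq1$ and $x\in Q_j$, we have $1+u(t,x)=Y_j(t)$ a.s., where $Y_j(t)=1+I_t(1_{Q_j}(1+u))$. Hence $dY_j(t)=Y_j(t-)dZ_j(t)$ on $[0,1]$, and $Y_j$ is the stochastic exponential $\cE(Z_j)$. In particular, the variables $U_j=\int_0^1|Y_j(t)|^\alpha dt$ are i.i.d.

The integrability required in (\ref{mild}) at the point $(2,0)$ gives $\sum_jb_jU_j<\infty$ a.s., where $b_j=\inf_{Q_j}g^\alpha$. By the Borel-Cantelli lemma,
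\begin{equation}
\label{BC}
\sum_jP(U_0>1/b_j)<\infty.
\end{equation}

Remove from $Z_0$ its jumps of modulus larger than $2$. The remaining process $Z'$ is independent of these jumps, and $U'=\int_{1/2}^1|\cE(Z')_t|^\alpha dt>0$ a.s., since no jump equals $-1$. Fix an integer $n\geq a+1$. With positive probability, exactly $n+1$ jumps $z_0,\ldots,z_n$ are removed in $[0,1]$, and all of them occur before time $1/2$. On this event,
$$U_0\geq U'\prod_{i=0}^n|1+z_i|^\alpha\geq U'\prod_{i=0}^n|z_i/2|^\alpha.$$
Conditionally on the event, the variables $|z_i/2|^\alpha$ are independent, with tail $1/x$ for $x\geq1$. So their product has tail at least $(\log x)^n/(n!\,x)$. It follows that $P(U_0>x)\geq c(\log x)^n/x$ for large $x$. Since $\sum_jb_j(\log(1/b_j))^n=\infty$, this contradicts (\ref{BC}). \fin

\appendix

\section{Predictable versions}
\label{appA}

The argument below goes back to Stricker and Yor \cite{SY78}; see also \cite{C17a}.

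\begin{lemma}
\label{version}
Let $g(\xi,\eta)$ be Borel and let $v$ be predictable, with $g(\xi,\cdot)v$ integrable on $\cO_t$ for each $\xi=(t,x)$. Then $X(\xi)=I_t(g(\xi,\cdot)v)$ has a predictable version.
\end{lemma}

\pf We first note that if the processes $X_n$ are predictable and $X_n(\xi)\to X(\xi)$ in probability for each $\xi$, then $X$ has a predictable version. Indeed, let $n_k(\xi)$ be the least $n$ such that $P(|X_l(\xi)-X_m(\xi)|>2^{-k})\leq2^{-k}$ for all $l,m\geq n$. The function $n_k$ is Borel, so $X_{n_k(\xi)}(\xi)$ is predictable. By the Borel-Cantelli lemma, it converges a.s. to $X(\xi)$.

By (\ref{weak}) and stopping, $I_t(f_n)\to I_t(f)$ in probability whenever $\int_{\cO_t}|f_n-f|^\alpha d\eta\to0$ a.s. So we may assume that $g$ and $v$ are bounded, and that $v$ vanishes for large $|y|$. If $g(\xi,\eta)=1_A(\xi)1_B(\eta)$, then $1_A(\xi)I_{t-}(1_Bv)$ is a predictable version. The monotone class theorem gives the general case. \fin

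\section{A supremum over Poisson points}
\label{appB}

\begin{lemma}
\label{poisson}
Let $h_0\geq0$ be integrable on $\bR^{d+1}$, with $\int h_0\log_+h_0=\infty$. Let $A,D\subset\bR_+\times\bR^d$ be bounded Borel sets with $|A|>0$, such that $h_0(\xi-\cdot)$ vanishes outside $D$ for each $\xi\in A$. Then (\ref{div}) holds.
\end{lemma}

\pf For $\xi\in A$ and $\lambda>0$, (\ref{nu}) gives $P(F(\xi)>\lambda)=1-e^{-\Lambda(\lambda)}$, where $\Lambda(\lambda)=\int(h_0/\lambda-1)_+$. For $\lambda\geq\lambda_0:=1+\|h_0\|_1$ we have $\Lambda(\lambda)\leq1$. Hence
$$2E[F(\xi)]\geq\int_{\lambda_0}^\infty\Lambda(\lambda)d\lambda\geq\int h_0\log_+(h_0/\lambda_0)-\|h_0\|_1=\infty.$$
Let $\Phi_n$ be the integral in (\ref{div}), computed with $h_0\wedge n$ in place of $h_0$. Then $\Phi_n$ is bounded, $\Phi_n\uparrow\int_AF\,d\xi$, and $E(\Phi_n)\to\infty$.

The Poincar\'e inequality (Theorem 18.7 of \cite{LP17}) states that a square-integrable functional $\Phi$ of $N$ satisfies
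$${\rm Var}(\Phi)\leq E\int\big(\Phi(N+\delta_{(\eta,z)})-\Phi(N)\big)^2\nu(dz)d\eta.$$
Adding a point $(\eta,z)$ changes $\Phi_n$ by at most $\|h_0\|_1|z|^\alpha1_{\{\eta\in D,|z|\leq1\}}$. So ${\rm Var}(\Phi_n)\leq\|h_0\|_1^2|D|$ for all $n$. By Chebyshev's inequality, $\Phi_n\to\infty$ in probability, and by monotonicity the convergence is almost sure. \fin

\end{document}
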